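\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\r{{\mathbb R}}
\def\EE{{\mathbf E}}
\def\PP{{\mathbf P}}
\def\CM{{\mathcal C}}
\def\d{{\rm d}}
\def\i{{\rm i}}
\def\im{{\rm Im}\,}
\def\re{{\rm Re}\,}

\title{\textbf{Ornstein--Uhlenbeck processes with completely monotone jumps and their fluctuation identities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exit problems of a L\'evy process with completely monotone jumps, and of a Meromorphic process in particular, are tractable because its Wiener--Hopf factors are known. A linear restoring force destroys the factorization. For Ornstein--Uhlenbeck processes with jumps of both signs, explicit solutions have essentially been confined to jumps with rational transform.

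We solve the one-sided and two-sided exit problems for the Ornstein--Uhlenbeck process driven by an arbitrary L\'evy process with completely monotone jumps. This includes stable, tempered stable and Meromorphic noise. The solution is an exact identity: the restoring force may be traded for a random environment. One replaces the rate of each exponential component of the jumps, and the discount rate, by independent gamma variables, solves the exit problem for the resulting \emph{L\'evy} process, and averages against the Szeg\H{o}--Kac constant of its symbol. We deduce an extension of Rogers' theorem, a Pecherskii--Rogozin identity, a criterion for creeping and the exact decay of survival probabilities at the boundary.

\bigskip
\noindent{\it Keywords:} Ornstein--Uhlenbeck processes, Wiener--Hopf factorization, exit problems, completely monotone jumps, gamma random measure.

\medskip
\noindent{\it AMS subject classifications:} 60G51, 60J76, 60K37.
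\end{abstract}

\section{Introduction}

Given a L\'evy process $X$ and a constant $\lambda>0$, the Ornstein--Uhlenbeck process
\begin{equation}\label{OU}
\d Z_t=-\lambda Z_t\,\d t+\d X_t,\qquad Z_0=x,
\end{equation}
is the basic model of mean reversion with jumps. It describes the content of a dam, a commodity price, the potential of a neuron and a L\'evy flight in a harmonic well. In each case one wants the joint law of the time at which $Z$ leaves a half-line or a bounded interval and of its position at that time.

For $\lambda=0$ these questions are governed by the Wiener--Hopf factorization. Rogers \cite{Rogers} identified the factors when the L\'evy density is completely monotone on each half-line. Kuznetsov, Kyprianou and Pardo \cite{KKP} singled out the Meromorphic processes, whose factors are products over interlacing roots and poles, and expressed the solutions of both exit problems through those roots. Kwa\'snicki \cite{Kw} later developed the space-time theory for all of Rogers' class.

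For $\lambda>0$ spatial homogeneity is lost and much less is known. Passage over a level in the absence of positive jumps was treated by Hadjiev \cite{Had}, Novikov \cite{Nov} and Patie \cite{Pat}. Exponential jumps and finite mixtures of exponentials were treated by Borovkov and Novikov \cite{BN} and by Jacobsen and Jensen \cite{JJ}; there one solves a linear system with one unknown for each exponential. For stable noise there are estimates, such as those of Jakubowski \cite{Jak}, and self-similarity helps when the barrier is at the origin. Apart from that special barrier, we know of no solution in which $X$ has jumps of both signs and the jumps towards the barrier have infinite activity.

In this paper we solve both exit problems for every $X$ with completely monotone jumps. Write the jumps of $X$ as a mixture of exponential jumps. Replace each rate $a$ in the mixture, and the discount rate $q$, by an independent gamma variable with the same mean and with scale $\lambda$. If there is a Gaussian component, perturb the drift by a normal variable as well. We prove that the discounted first passage law of $Z$ is a weighted average of the first passage laws of these random L\'evy processes. The weight is explicit, and its effect is to make the two random Wiener--Hopf factors independent. For a bounded interval one samples the ascending factor at the upper end and the descending factor at the lower end, and includes a Fredholm determinant in the weight. For Meromorphic noise, this means that the formulae of \cite{KKP} remain valid for $Z$ once the roots are made random.

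The answer is an integral against an explicit law, infinite-dimensional in general, and not an expression in classical special functions. It holds at each level satisfying an integral test. For every $X$ the test is satisfied by almost all levels, and for the usual models by all levels with at most one exception.

Several ingredients are classical. The solutions of the eigenvalue equation obtained by integrating between consecutive poles come from \cite{Had,Nov,JJ}. The change of variables from residues to interlacing roots is that of Dixon and Anderson; see \cite{And,FR}. The weight is the constant in Kac's continuous version of the strong Szeg\H{o} theorem \cite{Kac}, and the determinant is of the kind found in the Borodin--Okounkov identity \cite{BC}. To our knowledge the link between these objects and the process \eqref{OU} is new.

\bigskip

Section \ref{env} introduces the environment and the weight, and Section \ref{examples} describes them for the main families of processes. The one-sided exit problem is solved in Section \ref{one} and the two-sided problem in Section \ref{two}. Section \ref{more} collects some consequences.

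\section{L\'evy processes in a gamma environment}\label{env}

Let $X$ have Gaussian coefficient $\sigma$, L\'evy measure $\Pi$ and Laplace exponent $\psi$, so that $\e[e^{zX_t}]=e^{t\psi(z)}$ for imaginary $z$. We say that $X$ has \emph{completely monotone jumps}, and write $X\in\CM$, if for some measure $a$ on $\r\setminus\{0\}$ and all $x>0$,
\[
\Pi((x,\infty))=\int_{(0,\infty)}e^{-\rho x}a(\d\rho),\qquad
\Pi((-\infty,-x))=\int_{(-\infty,0)}e^{\rho x}a(\d\rho).
\]
Equivalently, $\int(1+\rho^2)^{-1}a(\d\rho)<\infty$ and $\psi$ extends to $\mathbb C\setminus\r$ with
\begin{equation}\label{nev}
\frac{\psi(z)}{z}=\frac{\sigma^2}{2}z+c_0+\int\Big(\frac1{\rho-z}-\frac{\rho}{1+\rho^2}\Big)a(\d\rho),\qquad c_0\in\r.
\end{equation}
We give $\CM$ the topology of convergence in law. By Vitali's theorem this is locally uniform convergence of $\psi$ in the upper half-plane. It is also equivalent to convergence of $c_0$ together with weak convergence on $\r\cup\{\infty\}$ of the measure
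\[
\bar a(\d\rho)=(1+\rho^2)^{-1}a(\d\rho)+\tfrac12\sigma^2\delta_\infty(\d\rho).
\]
We call $X\in\CM$ \emph{elementary} if $\sigma>0$ and $a$ has finite support.

We need the following facts from \cite{Rogers,Kw}. Let $X\in\CM$ and $q>0$, and put $\xi(s)=\pi^{-1}|{\rm Arg}(q-\psi(s+\i0))|$. Then $0\le\xi\le1$, $\int_{-1}^1\xi(s)|s|^{-1}\d s<\infty$, and
\begin{equation}\label{WH}
q-\psi(z)=q\,k(-z)\hat k(z),\qquad
k(z)=\exp\int_0^\infty\frac{z\,\xi(s)}{s(s+z)}\,\d s,
\end{equation}
where $\hat k$ is defined like $k$ with $\xi(-s)$ in place of $\xi(s)$. Conversely, every measurable $\xi$ with these two properties arises from some $X\in\CM$ with $q=1$. If $\overline X_{{\rm e}(q)}$ is the supremum of $X$ up to an independent exponential time of rate $q$, then
\begin{equation}\label{mix}
\frac1{k(z)}=\e\big[e^{-z\overline X_{{\rm e}(q)}}\big]=\int_{(0,\infty]}\frac{s}{s+z}\,m(\d s)
\end{equation}
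for a probability measure $m$. Throughout, a hat marks the corresponding object for $-X$.

Let $T_c=\inf\{t>0:X_t>c\}$. Combining \eqref{mix} with \cite[Lemma 1]{AK} gives, for $c>0$ and $\theta\ge0$,
\begin{equation}\label{levy}
\e\big[e^{-qT_c-\theta(X_{T_c}-c)}\big]=k(\theta)\int_{(0,\infty)}\frac{s\,e^{-sc}}{s+\theta}\,m(\d s).
\end{equation}
Here and below, discounted quantities vanish when the passage time is infinite. Finally, put
\begin{equation}\label{eta}
\eta(x)=x\int_0^\infty e^{-sx}\xi(s)\,\d s\in[0,1],\qquad\text{so that}\qquad
\log k(z)=\int_0^\infty(1-e^{-zx})\eta(x)\frac{\d x}x .
\end{equation}
Thus $\eta(x)/x$ is the L\'evy density of $\overline X_{{\rm e}(q)}$.

These objects depend continuously on $(X,q)\in\CM\times(0,\infty)$. Indeed, $\overline X_{{\rm e}(q)}$ is continuous in law, so $k$ is continuous locally uniformly on $[0,\infty)$ and $m$ is continuous weakly. The bounded harmonic function ${\rm Arg}((\psi(z)-q)/z)$ is continuous pointwise, so $\xi$ is continuous in the weak$^*$ sense and $\eta$ is continuous pointwise. By \eqref{eta} and Scheff\'e's lemma, $\eta$ is also continuous in $L^1([y,\infty),\d x/x)$ for each $y>0$.

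\begin{definition}[Gamma environment]\label{def1}
Fix $\lambda,q>0$ and $X\in\CM$. Under a probability $\PP$, take three independent objects:
\begin{itemize}
\item a random measure $\gamma$, independent on disjoint sets, such that $\gamma(A)$ is gamma distributed with shape $a(A)/\lambda$ and scale $\lambda$;
\item a gamma variable $q^\omega$ with shape $q/\lambda$ and scale $\lambda$;
\item a standard normal variable $\mathcal N$.
\end{itemize}
We write $X^\omega$ for the L\'evy process whose exponent is given by
\begin{equation}\label{rand}
\frac{\psi^\omega(z)}{z}=\frac{\psi(z)}z+\sigma\sqrt{\lambda/2}\;\mathcal N+\int\frac{(\gamma-a)(\d\rho)}{\rho-z}.
\end{equation}
\end{definition}

The last integral converges in $L^2(\PP)$. The right-hand side of \eqref{rand} has the form \eqref{nev} with $\gamma$ in place of $a$, so $X^\omega\in\CM$ almost surely.

\begin{lemma}\label{envcont}
If $X_n\to X$ in $\CM$, then $X_n^\omega\to X^\omega$ in distribution, as random elements of $\CM$.
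\end{lemma}
\begin{proof}
Take finitely many $z_j$ in the upper half-plane and $t_j\in\mathbb C$, and put $g(\rho)=\re\sum_jt_j/(\rho-z_j)$. Then
\[
\log\EE\exp\Big(\i\,\re\sum_jt_j\frac{\psi^\omega(z_j)-\psi(z_j)}{z_j}\Big)
=\int_{\r\cup\{\infty\}}\frac{1+\rho^2}{\lambda}\big[-\log(1-\i\lambda g(\rho))-\i\lambda g(\rho)\big]\bar a(\d\rho).
\]
The integrand is given its limiting value $-\frac\lambda2(\re\sum_jt_j)^2$ at infinity, which accounts for the normal variable. It is continuous, so the finite-dimensional distributions converge. Functions of the form \eqref{nev} that are bounded at $z=\i$ form a normal family, which gives tightness.
\end{proof}

Now fix a level $b\in\r$. At that level $Z$ behaves locally like $X_t-\lambda bt$. From here on, $k^\omega,m^\omega,\eta^\omega$ and their hatted versions refer to the process $X^\omega_t-\lambda bt$ with rate $q^\omega$. The functions $\eta,\hat\eta$ refer to $X_t-\lambda bt$ with rate $1$, and serve only as a normalization.

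\begin{definition}[Weight]
The level $b$ is \emph{admissible} if
\begin{equation}\label{adm}
\int_1^\infty\varepsilon(u)\frac{\d u}u<\infty,\qquad\text{where}\quad
\varepsilon(u)=|1-\psi(\i u)+\i\lambda bu|^{-1/2}.
\end{equation}
For such a level we set
\begin{equation}\label{weight}
\Delta_b=\exp\left(\int_0^\infty\Big[\eta^\omega(x)\hat\eta^\omega(x)-\mathbf 1_{\{x<1\}}\eta(x)\hat\eta(x)\Big]\frac{\d x}x\right).
\end{equation}
\end{definition}

\begin{remark}
For every $X$, almost every level is admissible. Indeed, looking only at imaginary parts, the integral of $\varepsilon(u)$ over a bounded range of $b$ is $O(u^{-1/2})$, and Fubini's theorem applies. The first passage time and position of $Z$ are right-continuous in the level, so the admissible levels determine all the others.
\end{remark}

The next lemma shows that \eqref{weight} is well defined and contains the estimates needed later. Write
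\[
F(z)=1-\psi(z)+\lambda bz,\qquad F^\omega(z)=q^\omega-\psi^\omega(z)+\lambda bz,
\]
\[
\Theta(y)=\int_0^y\big(|\eta^\omega-\eta|+|\hat\eta^\omega-\hat\eta|\big)(x)\,\frac{\d x}x .
\]

\begin{lemma}\label{bounds}
Suppose that $\varepsilon\le\bar\varepsilon$, where $\int_1^\infty\bar\varepsilon(u)\,\d u/u<\infty$.
\begin{itemize}
\item[(i)] $\EE[e^{p\Theta(1)}]<\infty$ for all $p>0$, and $\EE[\Theta(y)]\to0$ as $y\downarrow0$. The bounds depend only on $\bar\varepsilon,\lambda,q,p$.
\item[(ii)] $\Delta_b\le e^{1+\Theta(1)}k^\omega(1)$ and $k^\omega(1)\le\sqrt2\,|F^\omega(\i)|/q^\omega$. Each moment of $|F^\omega(\i)|$ is bounded in terms of $|F(\i)|$, $\lambda$ and $q$.
\end{itemize}
\end{lemma}
\begin{proof}
We may take $b=0$. Let $S$ be the sector $\pi/4\le{\rm Arg}\,z\le3\pi/4$. The functions $-F(z)/z$ and $-F^\omega(z)/z$ map the upper half-plane to itself. By the Schwarz--Pick lemma, their logarithmic derivatives are at most $\sqrt2/|z|$ in modulus on $S$. This has two consequences on $S$. First, $|F(z)|$ is comparable to $|F(\i|z|)|=\varepsilon(|z|)^{-2}\ge1$. Second, the principal logarithm $\Lambda=\log(F^\omega/F)$ satisfies
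\begin{equation}\label{harn}
|\im\Lambda(z)|<\pi,\qquad|\Lambda'(z)|\le2\sqrt2/|z|.
\end{equation}

For $z\in S$ we have $|z/(\rho-z)|\le\sqrt2$ and, by \eqref{nev},
\[
\frac{\sigma^2}2|z|^2+\int\Big|\frac z{\rho-z}\Big|^2a(\d\rho)=\frac{|z|^2\,\im(\psi(z)/z)}{\im z}\le\sqrt2\,|\psi(z)|\le C\varepsilon(|z|)^{-2}.
\]
Also $\log\EE\exp\int g\,\d(\gamma-a)\le\lambda\int g^2\d a$ for real $g$ with $\lambda|g|\le1/2$. Apply this to small multiples of the real and imaginary parts of $\varepsilon(|z|)z/(\rho-z)$. Since $\mathcal N$ and $q^\omega$ have exponential moments, there are $c_1,C>0$, depending only on $\lambda$ and $q$, such that
\begin{equation}\label{expm}
\EE\exp\big(c_1\varepsilon(|z|)\,|F^\omega(z)-F(z)|\big)\le C,\qquad z\in S.
\end{equation}
Let $Y(u)$ be the minimum of $1$ and the sum of the values of $|F^\omega/F-1|$ at $ue^{\i\pi/4}$ and $ue^{3\i\pi/4}$. Then \eqref{expm} gives, for some $c_2>0$,
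\begin{equation}\label{Y}
\EE\exp\big(c_2Y(u)/\bar\varepsilon(u)\big)\le C .
\end{equation}

Next, integrate $e^{-zx}\log F(z)$ around the boundary of the wedge $|{\rm Arg}\,z|<\pi/4$. By \eqref{WH}, Fubini's theorem and the residue theorem,
\[
\eta(x)=-\frac x\pi\,\im\int_0^{\infty e^{\i\pi/4}}e^{-zx}\log F(z)\,\d z,
\]
and likewise for $\eta^\omega$. Subtracting a real constant from the logarithm does not change the right-hand side. Moreover,
\[
\big|\Lambda(ue^{\i\pi/4})-\re\Lambda(x^{-1}e^{\i\pi/4})\big|\le C(1+|\log ux|)\big(Y(u)+Y(1/x)\big).
\]
This follows from $|\Lambda|\le2|F^\omega/F-1|$ if both values of $Y$ are at most $1/2$, and from \eqref{harn} otherwise. The same argument applies to $\hat\eta$ on the other ray. Integrating over $x\in(0,y)$, we obtain
\[
\Theta(y)\le C\int_0^\infty Y(u)\min(1,\sqrt{uy})\,\frac{\d u}u .
\]
Since $\EE Y\le\min(1,C\bar\varepsilon)$, this proves that $\EE\Theta(y)\to0$.

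For the exponential moment, choose $R$ with $pC\int_R^\infty\bar\varepsilon(u)\,\d u/u\le c_2$. The range $u\le R$ contributes a bounded amount to $\Theta(1)$. On the range $u>R$, apply Jensen's inequality for the probability measure proportional to $\bar\varepsilon(u)\,\d u/u$, and then \eqref{Y}. This proves (i).

By \eqref{eta} we have $\int_1^\infty\eta^\omega(x)\,\d x/x\le1+\log k^\omega(1)$, which gives the first bound in (ii). By \eqref{mix} we have $|k^\omega(-\i)|\ge k^\omega(1)/\sqrt2$ and $|\hat k^\omega(\i)|\ge1$, so the second bound follows from \eqref{WH}. The moment bound is \eqref{expm} at $z=\i$.
\end{proof}

\section{Examples of gamma environments}\label{examples}

All levels are admissible if $-\re\psi(\i u)$ grows at least like a power of $u$. If $X$ has bounded variation and drift $d$, then every level $b\ne d/\lambda$ is admissible.

\begin{itemize}
\item \textbf{Meromorphic processes.} Here $a$ has atoms $a_n$ at $\rho_n$ and $\hat a_n$ at $-\hat\rho_n$, where $\rho_n,\hat\rho_n\uparrow\infty$. The environment replaces these masses by independent gamma variables, so $X^\omega$ is Meromorphic with the same poles. Let $\zeta_1<\rho_1<\zeta_2<\cdots$ be the positive roots of $\psi^\omega(z)-\lambda bz=q^\omega$, interlaced with the poles. By \cite{KKP},
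\[
k^\omega(z)=\prod_{n\ge1}\frac{1+z/\zeta_n}{1+z/\rho_n},\qquad
\eta^\omega(x)=\sum_{n\ge1}\big(e^{-\zeta_nx}-e^{-\rho_nx}\big),
\]
and $m^\omega$ has mass $(1-\zeta_n/\rho_n)\prod_{j\neq n}(1-\zeta_n/\rho_j)/(1-\zeta_n/\zeta_j)$ at $\zeta_n$.

\item \textbf{Stable and tempered stable processes.} For an $\alpha$-stable process of any asymmetry, $a(\d\rho)=c_\pm|\rho|^{\alpha-1}\d\rho$ on the two half-lines. Thus $\gamma$ is a gamma process run with a power clock. All levels are admissible. The same is true of tempered stable processes of positive index and of normal inverse Gaussian processes.

\item \textbf{Subordinators.} If $X_t-\lambda bt$ is a subordinator, then $X^\omega_t-\lambda bt$ is a subordinator with the same drift. Hence $\hat\eta^\omega=\hat\eta=0$ and $\Delta_b=1$.
\end{itemize}

\section{One-sided exit problem}\label{one}

Write $\p_x$ for the law of \eqref{OU}, and let
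\[
\tau_b^+=\inf\{t>0:Z_t>b\},\qquad\tau_b^-=\inf\{t>0:Z_t<b\}.
\]
Our main result says that $Z$ obeys the L\'evy formula \eqref{levy} on average.

\begin{theorem}[First passage over a level]\label{main}
Let $X\in\CM$ and $\lambda,q>0$, and let $b$ be admissible. Then $0<\EE[\Delta_b]<\infty$. Let $\PP_b$ be the probability with density $\Delta_b/\EE[\Delta_b]$ with respect to $\PP$. For all $x<b$ and $\theta\ge0$,
\begin{equation}\label{mainf}
\e_x\Big[e^{-q\tau_b^+-\theta(Z_{\tau_b^+}-b)}\Big]
=\EE_b\left[k^\omega(\theta)\int_{(0,\infty)}\frac{s\,e^{-s(b-x)}}{s+\theta}\,m^\omega(\d s)\right].
\end{equation}
In other words, the $q$-discounted law of the overshoot of $Z$ is the $\PP_b$-average of the $q^\omega$-discounted law of the overshoot of $X^\omega_t-\lambda bt$ over $b-x$. Moreover, $k^\omega$ and $\hat k^\omega$ are independent under $\PP_b$.
\end{theorem}

The proof needs some preparation. We begin with finitely many positive poles, where the negative jumps may be arbitrary. Suppose that $\sigma>0$ and
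\[
\Pi((x,\infty))=\sum_{j=1}^Na_je^{-\rho_jx},\qquad0=\rho_0<\rho_1<\dots<\rho_N<\rho_{N+1}=\infty .
\]
Put $G(z)=(\psi(z)-q)/z$. On each gap $I_n=(\rho_{n-1},\rho_n)$, let $W$ be a positive solution of
\begin{equation}\label{W}
\lambda W'(z)=-G(z)W(z).
\end{equation}
Then $W(z)=z^{q/\lambda+o(1)}$ at zero, $W(z)\asymp|z-\rho_j|^{a_j/\lambda}$ at $\rho_j$, and $W$ has Gaussian decay at infinity. We may therefore define a probability density on $I_1\times\dots\times I_{N+1}$ by
\begin{equation}\label{pb}
p_b(\zeta)\ \propto\ \prod_{i<n}(\zeta_n-\zeta_i)\ \prod_{n=1}^{N+1}\frac{e^{b\zeta_n}W(\zeta_n)}{\zeta_n\prod_{j=1}^N|\rho_j-\zeta_n|}.
\end{equation}

For $\zeta$ in this set and $\theta\ge0$, let
\[
w_n(\theta)=\prod_{j=1}^N\frac{\rho_j-\zeta_n}{\rho_j+\theta}\ \prod_{i\ne n}\frac{\zeta_i+\theta}{\zeta_i-\zeta_n}.
\]
These numbers are positive by interlacing. Lagrange interpolation shows that
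\begin{equation}\label{lagr}
\sum_nw_n(\theta)R(\zeta_n)=R(-\theta)\qquad\text{for all }R\in\mathcal R:={\rm span}\{1,(\rho_1-z)^{-1},\dots,(\rho_N-z)^{-1}\}.
\end{equation}
If $k(z)=\prod_n(1+z/\zeta_n)/\prod_j(1+z/\rho_j)$, then
\begin{equation}\label{wk}
w_n(\theta)=w_n(0)\,k(\theta)\frac{\zeta_n}{\zeta_n+\theta}.
\end{equation}
Taking $R=1$ in \eqref{lagr} and comparing with \eqref{mix}, we get $m=\sum_nw_n(0)\delta_{\zeta_n}$. Hence the right-hand side of \eqref{levy} equals $\sum_nw_n(\theta)e^{-\zeta_nc}$.

\begin{proposition}\label{finite}
Under these assumptions, for $x<b$ and $\theta\ge0$,
\[
\e_x\Big[e^{-q\tau_b^+-\theta(Z_{\tau_b^+}-b)}\Big]=\int\sum_{n=1}^{N+1}w_n(\theta)e^{-\zeta_n(b-x)}\,p_b(\zeta)\,\d\zeta .
\]
\end{proposition}
\begin{proof}
Passing from $Z$ to $Z-b$ replaces $G$ by $G-\lambda b$ and $W$ by $e^{bz}W$, so we may take $b=0$. Let $\mu$ be the average of the probability measure $\sum_nw_n(\theta)\delta_{\zeta_n}$ with respect to $p_0$.

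In the product $w_n(\theta)p_0(\zeta)$, every factor involving $\zeta_n$ cancels except $W(\zeta_n)/\zeta_n$. Therefore
\begin{equation}\label{form}
\mu(\d z)=C_n\,W(z)\,\frac{\d z}z\quad\text{on }I_n,
\end{equation}
for some constants $C_n$. On the other hand, averaging \eqref{lagr} gives $\int R\,\d\mu=R(-\theta)$ for all $R\in\mathcal R$.

Put $v(x)=\int e^{zx}\mu(\d z)$ for $x\le0$ and $v(x)=e^{-\theta x}$ for $x\ge0$. This function is bounded and continuous, and on $(-\infty,0]$ it is smooth with bounded derivatives. Let $\mathcal A$ be the generator of $Z$. Splitting each positive jump integral at the origin, we find that for $x<0$,
\begin{equation}\label{gen}
(\mathcal A-q)v(x)=\int z\big(G(z)-\lambda x\big)e^{zx}\mu(\d z)
+\sum_{j=1}^Na_j\rho_je^{\rho_jx}\left[\frac1{\rho_j+\theta}-\int\frac{\mu(\d z)}{\rho_j-z}\right].
\end{equation}
Each square bracket is zero. By \eqref{W} and \eqref{form}, the contribution of $I_n$ to the first integral is $-\lambda C_n\int_{I_n}\partial_z(W(z)e^{zx})\,\d z$. This is also zero, because $W$ vanishes at both ends of $I_n$.

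By It\^o's formula, $e^{-qt}v(Z_t)$ stopped at $\tau_0^+$ is a bounded martingale, and the result follows.
\end{proof}

To pass to the limit we use the following lemma, in which $\lambda=0$ is allowed.

\begin{lemma}\label{cont}
Let $\lambda\ge0$, and let L\'evy processes $X_n$ converge in law to $X$. Realize the convergence almost surely in the Skorokhod topology. Suppose that $x<b$ is a continuity point of $x\mapsto\e_x[e^{-q\tau_b^+}]$. Then the passage times over $b$ of the corresponding processes \eqref{OU} converge almost surely. If $X\in\CM$, the positions at passage also converge on $\{\tau_b^+<\infty\}$.
\end{lemma}
\begin{proof}
We have $Z_t=e^{-\lambda t}x+X_t-\lambda\int_0^te^{-\lambda(t-s)}X_s\,\d s$, so the paths of $Z$ converge. Let $\tau^\circ=\inf\{t:\max(Z_{t-},Z_t)\ge b\}$. Clearly $\tau^\circ\le\tau_b^+$, while the process started from any $x'>x$ passes above $b$ by time $\tau^\circ$. The continuity assumption therefore gives $\tau^\circ=\tau_b^+$ almost surely.

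At a path with this property the passage time is a continuous functional. So is the position at passage, unless the path jumps from exactly $b$; see \cite[Section VI.2]{JS}. If $X\in\CM$, the jumps have a density. Then $Z_t$ can equal $b$ with positive probability only when $\sigma=0$ and no jump has occurred, and this is possible for at most one $t$. The compensation formula now excludes a jump from $b$.
\end{proof}

As a first consequence, Rogers' theorem survives the addition of a restoring force.

\begin{corollary}\label{rogers}
Let $\lambda>0$. Suppose that the positive jumps of $X$ have a completely monotone density, the negative jumps being arbitrary. Then $c\mapsto\e_{b-c}[e^{-q\tau_b^+}]$ is completely monotone on $(0,\infty)$ for all $b\in\r$ and $q>0$.
\end{corollary}
\begin{proof}
Approximate $X$ by processes to which Proposition \ref{finite} applies. For these the function is completely monotone and bounded by $1$, so a subsequence converges to a completely monotone function. By Lemma \ref{cont}, the limit agrees with the monotone function $\e_{b-c}[e^{-q\tau_b^+}]$ off a countable set. The limit is continuous, so they agree everywhere.
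\end{proof}

By this corollary and \eqref{levy}, Lemma \ref{cont} applies to every $x<b$ when $X\in\CM$ and $\lambda\ge0$. The last preparatory lemma identifies the density \eqref{pb} with the weighted environment.

\begin{lemma}\label{DA}
Let $X$ be elementary. Under $\PP_b$, the positive and the negative roots of $\psi^\omega(z)-\lambda bz=q^\omega$ are independent. The positive roots have density $p_b$. The absolute values of the negative roots have the density $\hat p_b$ defined by \eqref{pb} for the process $-X$ and the level $-b$.
\end{lemma}
\begin{proof}
Take $b=0$. List all the poles as $\rho_j$, $-\hat N\le j\le N$, in increasing order, with $\rho_0=0$ and $a_0=q$. For some $c\in\r$,
\[
G(z)=\frac{\sigma^2}2z+c+\sum_j\frac{a_j}{\rho_j-z},\qquad
W(z)=\exp\Big(-\frac{\sigma^2z^2}{4\lambda}-\frac{cz}\lambda\Big)\prod_j|\rho_j-z|^{a_j/\lambda},
\]
and \eqref{W} holds on every gap of the real line.

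In the environment, $(c,(a_j))$ becomes $(c^\omega,(\gamma_j))$, with density proportional to
\begin{equation}\label{dens}
\exp\Big(-\frac{(c^\omega-c)^2}{\lambda\sigma^2}\Big)\prod_j\gamma_j^{a_j/\lambda-1}e^{-\gamma_j/\lambda}.
\end{equation}
The parameters $(c^\omega,(\gamma_j))$ correspond bijectively to configurations $t=(t_i)$ with one point in each of the $N+\hat N+2$ gaps, through
\[
\frac{\sigma^2}2z+c^\omega+\sum_j\frac{\gamma_j}{\rho_j-z}=\frac{\sigma^2}2\,\frac{\prod_i(z-t_i)}{\prod_j(z-\rho_j)} .
\]
Taking residues shows that $\gamma_j$ is a constant multiple of $\prod_i|\rho_j-t_i|$. Expanding the logarithm at infinity gives
\[
\sum_it_i-\sum_j\rho_j=-\frac{2c^\omega}{\sigma^2},\qquad
\sum_it_i^2-\sum_j\rho_j^2=\frac4{\sigma^2}\sum_j\gamma_j+\frac{4(c^\omega)^2}{\sigma^4}.
\]
Hence \eqref{dens} is proportional to $\prod_i\big(W(t_i)/\prod_j|\rho_j-t_i|\big)$.

The vector $(c^\omega,(\gamma_j))$ is an invertible affine function of the coefficients of $\prod_i(z-t_i)$. The Jacobian is therefore a constant multiple of the Vandermonde determinant, and under $\PP$ the roots have density proportional to
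\begin{equation}\label{full}
\prod_{i<i'}|t_i-t_{i'}|\ \prod_i\frac{W(t_i)}{\prod_j|\rho_j-t_i|}.
\end{equation}

Write the roots as $\zeta_n$ and $-\hat\zeta_l$, and put $\hat\rho_j=-\rho_{-j}$. Then $\eta^\omega(x)=\sum_ne^{-\zeta_nx}-\sum_{j\ge1}e^{-\rho_jx}$, and similarly for $\hat\eta^\omega$. Frullani's integral turns \eqref{weight} into
\[
\Delta_0={\rm const}\cdot\frac{\prod_n\prod_{j\ge1}(\zeta_n+\hat\rho_j)\ \prod_l\prod_{j\ge1}(\hat\zeta_l+\rho_j)}{\prod_{n,l}(\zeta_n+\hat\zeta_l)}.
\]
Multiplying \eqref{full} by this expression cancels the interaction between positive and negative roots, and between roots and poles of opposite signs. What remains is a constant multiple of $p_0(\zeta)\hat p_0(\hat\zeta)$. In particular $\EE[\Delta_0]<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For elementary $X$, the theorem follows from Proposition \ref{finite} and Lemma \ref{DA}. To reach the general case we prove the following claim.

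\smallskip
\emph{Let $X_n\to X$ in $\CM$. Suppose that the theorem holds for each $X_n$ and all $q>0$, and that $\varepsilon_n\le\bar\varepsilon$ with $\int_1^\infty\bar\varepsilon(u)\,\d u/u<\infty$. Then the theorem holds for $X$, and the laws of $(X_n^\omega,q^\omega)$ under the weighted measures converge weakly to the law of $(X^\omega,q^\omega)$ under $\PP_b$.}
\smallskip

Write $\Delta^{(n)}$ for the weight of $X_n$. The part of the integral \eqref{weight} over $[y,\infty)$ is a continuous function of $(X,X^\omega,q^\omega)$. By Lemma \ref{bounds}(i), the part over $(0,y)$ tends to zero in $L^1(\PP)$ as $y\downarrow0$, uniformly in $n$. Together with Lemma \ref{envcont}, this shows that
\begin{equation}\label{conv}
(X_n^\omega,q^\omega,\Delta^{(n)})\longrightarrow(X^\omega,q^\omega,\Delta_b)\quad\text{in distribution.}
\end{equation}

We next show that the weights are uniformly integrable. Take $\theta=0$ and $x=b-c$ in \eqref{mainf} for $X_n$, subtract both sides from $1$, and integrate against $e^{-c}\d c$. By \eqref{mix},
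\[
\EE\big[\Delta^{(n)}/k_n^\omega(1)\big]=J_n\,\EE[\Delta^{(n)}],\qquad
J_n=\int_0^\infty e^{-c}\big(1-\e^{(n)}_{b-c}[e^{-q\tau_b^+}]\big)\d c .
\]
The left-hand side is bounded in $n$ by Lemma \ref{bounds}. By Lemma \ref{cont}, $J_n$ converges to the corresponding quantity for $X$, which is positive. Hence $\sup_n\EE[\Delta^{(n)}]<\infty$, and this is true for every $q>0$.

As a function of the environment, $\Delta^{(n)}$ does not depend on $q$. The law of $q^\omega$ for the rate $q$ has density ${\rm const}\cdot(q^\omega)^{q/(2\lambda)}$ with respect to its law for the rate $q/2$. Applying the bound just obtained with $q/2$, we get
\[
\sup_n\EE\big[\Delta^{(n)};\,q^\omega<\delta\big]\le C\delta^{q/(2\lambda)}.
\]
On the event $\{q^\omega\ge\delta\}$, the weights are bounded in $L^2$ by Lemma \ref{bounds}. This proves uniform integrability.

It now follows from \eqref{conv} that $\EE[\Delta^{(n)}]\to\EE[\Delta_b]\in(0,\infty)$ and that the weighted laws converge weakly. By \eqref{levy} and Lemma \ref{cont} with $\lambda=0$, the integrand on the right of \eqref{mainf} is a bounded continuous function of $(X^\omega,q^\omega)$. The left-hand side converges by the same lemma with $\lambda>0$. Independence is preserved under weak limits, so the claim is proved.

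We apply the claim twice. If $\sigma>0$, approximate $a$ by finitely supported measures, keeping $\sigma$ and $c_0$ fixed, and take $\bar\varepsilon(u)=(1+\sigma^2u^2/2)^{-1/2}$. If $\sigma=0$, add to $X$ an independent Brownian motion with variance $1/n$. This increases $|F(\i u)|$, so we may take $\bar\varepsilon=\varepsilon$.
\end{proof}

\section{Exit problem for a finite interval}\label{two}

Fix $\ell<r$, and put $h=r-\ell$ and $\tau=\tau_r^+\wedge\tau_\ell^-$. Let $k$ and $\hat k$ be any two functions of the form \eqref{WH}, with mixing measures $m$ and $\hat m$. They need not come from the same process. By the converse statement after \eqref{WH}, the function $1-k(-z)\hat k(z)$ is the Laplace exponent of a process $\widetilde X\in\CM$. Let $\widetilde\tau$ be its exit time from $[\ell,r]$, and define
\[
H_f(x;k,\hat k)=\e\big[e^{-\widetilde\tau}f(\widetilde X_{\widetilde\tau})\,\big|\,\widetilde X_0=x\big].
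\]
This is the solution of a L\'evy exit problem. It is given in terms of \eqref{levy} and its dual by the geometrically convergent series of \cite[Section 5]{KKP}. Define also
\begin{equation}\label{D}
D_h(k,\hat k)=1+\sum_{n\ge1}\frac{(-1)^n}{(n!)^2}\int_{(0,\infty)^{2n}}
\Big(\det\Big[\frac{\sqrt{s_it_j}}{s_i+t_j}\Big]_{i,j\le n}\Big)^2
\prod_{i=1}^ne^{-h(s_i+t_i)}\hat k(s_i)k(t_i)\,m(\d s_i)\,\hat m(\d t_i).
\end{equation}
By Hadamard's inequality the squared determinant is at most $(n/4)^n$. Also $k(t)\le k(1)(1+t)$, and likewise for $\hat k$. So the series converges absolutely and is continuous in $(k,\hat k)$ for pointwise convergence.

\begin{theorem}[First exit from a finite interval]\label{twosided}
Let $X\in\CM$ and $\lambda,q>0$, and let $\ell$ and $r$ be admissible. Under a probability $\PP_{\ell,r}$, let $k$ and $\hat k$ be independent, where $k$ has the law of $k^\omega$ under $\PP_r$ and $\hat k$ has the law of $\hat k^\omega$ under $\PP_\ell$. Then $0<D_h(k,\hat k)\le1$ almost surely. For $x\in(\ell,r)$ and bounded Borel $f$,
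\begin{equation}\label{twof}
\e_x\big[e^{-q\tau}f(Z_\tau)\big]=\frac{\EE_{\ell,r}\big[D_h(k,\hat k)\,H_f(x;k,\hat k)\big]}{\EE_{\ell,r}\big[D_h(k,\hat k)\big]}.
\end{equation}
\end{theorem}

We first identify $D_h$ when there are finitely many poles. Suppose that $k$ and $\hat k$ are built from configurations $\zeta$ and $\hat\zeta$ as in \eqref{wk}, and define the matrices
\[
U_{nl}=w_n(\hat\zeta_l)e^{-h\hat\zeta_l},\qquad\hat U_{ln}=\hat w_l(\zeta_n)e^{-h\zeta_n}.
\]

\begin{lemma}\label{detl}
In this case $D_h=\det(I-U\hat U)$. Moreover,
\begin{equation}\label{Dbound}
e^{-t_1/(1-\vartheta)}\le D_h\le1,
\end{equation}
where $-t_1$ is the term $n=1$ in \eqref{D} and $\vartheta=\int e^{-hs}m(\d s)<1$.
\end{lemma}
\begin{proof}
By \eqref{wk}, $U$ is the Cauchy matrix $[(\zeta_n+\hat\zeta_l)^{-1}]$ multiplied on each side by a positive diagonal matrix. The same holds for $\hat U$ with the transposed Cauchy matrix. Expanding $\det(I-U\hat U)$ in principal minors and using the Cauchy--Binet formula gives \eqref{D}. The same structure shows that $\hat UU$ is similar to a positive semidefinite matrix, whose trace is $t_1$.

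Consider the discounted transition operator of $\widetilde X$ that starts in $[r,\infty)$, passes below $\ell$ and then passes above $r$. Its norm on bounded functions is at most $\vartheta$. By \eqref{levy}, it preserves the span of the functions $e^{-\hat\zeta_l(y-r)}$ and acts there by a matrix similar to $\hat UU$. So the eigenvalues of $\hat UU$ lie in $[0,\vartheta]$, which gives \eqref{Dbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twosided}]
It suffices to consider bounded continuous $f$. First let $X$ be elementary, and use the notation of Lemma \ref{DA}. For a signed measure $\mu$ on $\r$, put $v(x)=\int e^{zx}\mu(\d z)$ on $[\ell,r]$ and $v=f$ elsewhere. Impose the $N+\hat N+2$ linear conditions
\begin{equation}\label{bc}
\begin{aligned}
\int e^{zr}\mu(\d z)&=f(r),&\qquad\int\frac{e^{zr}\mu(\d z)}{\rho_j-z}&=\int_0^\infty f(r+y)e^{-\rho_jy}\d y,&&1\le j\le N,\\
\int e^{z\ell}\mu(\d z)&=f(\ell),&\qquad\int\frac{e^{z\ell}\mu(\d z)}{\hat\rho_j+z}&=\int_0^\infty f(\ell-y)e^{-\hat\rho_jy}\d y,&&1\le j\le\hat N.
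\end{aligned}
\end{equation}
They involve the poles, but not the rates, the drift or $\lambda$. They make $v$ continuous, and the computation in \eqref{gen}, carried out at both ends, gives
\[
(\mathcal A-q)v(x)=\int z\big(G(z)-\lambda x\big)e^{zx}\mu(\d z),\qquad\ell<x<r .
\]
Thus $v$ solves the exit problem whenever this integral vanishes. For $Z$, it vanishes if $\mu$ is a constant multiple of $W(z)\,\d z/|z|$ on each gap. For a L\'evy process with the same poles, it vanishes if $\mu$ is carried by the roots.

Let $t=(\zeta,-\hat\zeta)$ have one point in each gap, and look for a solution $\mu_t=\sum_i\alpha_i(t)\delta_{t_i}$ of \eqref{bc}. Let $M(t)$ be the determinant of this linear system. Its $i$th column depends only on $t_i$. Take out the factor $e^{r\zeta_n}$ from the column of $\zeta_n$, and $e^{-\ell\hat\zeta_l}$ from the column of $-\hat\zeta_l$. By \eqref{lagr} and its dual, the matrix becomes
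\[
\begin{pmatrix}Q&QU\\ \hat Q\hat U&\hat Q\end{pmatrix}.
\]
Here $Q$ lists the values of the basis of $\mathcal R$ at the points $\zeta_n$, and $\hat Q$ is its dual counterpart. Since $\det Q$ is a constant multiple of $\prod_{i<n}(\zeta_n-\zeta_i)/\prod_{n,j}(\rho_j-\zeta_n)$, Lemma \ref{detl} gives
\begin{equation}\label{prod}
M(t)\prod_i\frac{W(t_i)}{|t_i|}={\rm const}\cdot p_r(\zeta)\,\hat p_\ell(\hat\zeta)\,D_h(k,\hat k),
\end{equation}
with a non-zero constant. In particular $M(t)\ne0$. So $\mu_t$ exists, and $\int e^{zx}\mu_t(\d z)=H_f(x;k,\hat k)$.

Let $\mu$ be the average of $\mu_t$ with respect to the probability density proportional to \eqref{prod}. By Cramer's rule, $M(t)\alpha_i(t)$ does not depend on $t_i$. Hence $\mu$ is a constant multiple of $W(z)\,\d z/|z|$ on each gap. It also satisfies \eqref{bc}, since every $\mu_t$ does. All these integrals converge absolutely, because each column has at most simple poles at the $\rho_j$ and at most exponential growth. Therefore $\int e^{zx}\mu(\d z)=\e_x[e^{-q\tau}f(Z_\tau)]$. By Lemma \ref{DA}, this is \eqref{twof}.

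For general $X$, use the two approximations in the proof of Theorem \ref{main}. The claim proved there, applied at both levels, shows that the laws of $(k,\hat k)$ converge weakly. The quantities $D_h$, $t_1$ and $\vartheta$ are continuous in $(k,\hat k)$. So \eqref{Dbound} holds almost surely in the limit, and $0<D_h\le1$.

Lemma \ref{cont} and its dual, with $\lambda=0$, show that $H_f(x;k,\hat k)$ is a bounded continuous function of $(k,\hat k)$. With $\lambda>0$, they show that the left-hand side of \eqref{twof} converges. This completes the proof.
\end{proof}

\section{More fluctuation identities}\label{more}

In this section $X\in\CM$, the level $b$ is admissible and $x<b$. Integrating \eqref{mainf} in the starting point and using \eqref{mix} gives the analogue for $Z$ of the Pecherskii--Rogozin identity.

\begin{corollary}
For $p>0$ and $\theta\ge0$ with $p\ne\theta$,
\[
\int_0^\infty e^{-pc}\,\e_{b-c}\Big[e^{-q\tau_b^+-\theta(Z_{\tau_b^+}-b)}\Big]\d c
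=\frac1{p-\theta}\left(1-\EE_b\left[\frac{k^\omega(\theta)}{k^\omega(p)}\right]\right).
\]
\end{corollary}

The next result describes $Z$ near the barrier. Part (i) reduces the question of creeping to Vigon's integral test \cite{Vig}; for stable noise, compare Chaumont and Pellas \cite{CP}. Let $V$ be the distribution function of the supremum of $X_t-\lambda bt$ up to an independent exponential time of rate $1$. Put $\nu(\d y)=(\eta^\omega(y)-\eta(y))\,\d y/y$. By Lemma \ref{bounds}, this is almost surely a finite signed measure on $(0,\infty)$. We write $\bar\nu$ for its total mass.

\begin{coroll}{}
\end{coroll}
\begin{corollary}
${}$
\begin{itemize}
\item[(i)] $\p_x(\tau_b^+<\infty,\ Z_{\tau_b^+}=b)>0$ if and only if the L\'evy process $X_t-\lambda bt$ creeps upwards.
\item[(ii)] $\displaystyle\lim_{x\uparrow b}\frac{1-\e_x[e^{-q\tau_b^+}]}{V(b-x)}=\EE_b[e^{-\bar\nu}]\in(0,\infty)$.
\end{itemize}
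\end{corollary}
\begin{proof}
Let $k$ be the ascending factor of $X_t-\lambda bt$ at rate $1$. This process creeps upwards exactly when $d=\lim_{\theta\to\infty}k(\theta)/\theta$ is positive. By \eqref{eta}, $k^\omega(\theta)/k(\theta)\to e^{\bar\nu}$. Letting $\theta\to\infty$ in \eqref{mainf}, we obtain
\[
\e_x\big[e^{-q\tau_b^+};\,Z_{\tau_b^+}=b\big]=d\;\EE_b\Big[e^{\bar\nu}\int_{(0,\infty)}se^{-s(b-x)}m^\omega(\d s)\Big].
\]
If $d>0$, then $k^\omega$ is unbounded and $m^\omega$ has no atom at infinity, so the expectation on the right is positive. This proves (i).

By \eqref{mainf}, the numerator in (ii) equals $\EE_b[V^\omega(b-x)]$, where $V^\omega$ is the distribution function of the supremum in the environment. By \eqref{mix} and \eqref{eta},
\[
V^\omega=e^{-\bar\nu}\sum_{n\ge0}\frac{\nu^{*n}*V}{n!}.
\]
Since $V$ is increasing, $|\nu^{*n}*V(c)|\le|\nu|((0,c])^nV(c)$. Hence $V^\omega(c)/V(c)\to e^{-\bar\nu}$ as $c\downarrow0$. For $c\le1$, the same estimate and \eqref{weight} give $\Delta_bV^\omega(c)/V(c)\le Ce^{3\Theta(1)}$. This is integrable by Lemma \ref{bounds}, and dominated convergence proves (ii).
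\end{proof}

Finally, when the weight is trivial, the Laplace transform in $q$ can be inverted at once.

\begin{corollary}
Suppose that $X_t-\lambda bt$ is a subordinator. Let $T$ and $O$ be the passage time and the overshoot of $X^\omega_t-\lambda bt$ over $b-x$, with the environment averaged under $\PP$. Then, under $\p_x$,
\[
\big(\tau_b^+,\ Z_{\tau_b^+}-b\big)\ \overset{d}{=}\ \big(\lambda^{-1}\log(1+\lambda T),\ O\big).
\]
\end{corollary}
\begin{proof}
Here $\Delta_b=1$, and $q^\omega$ is independent of $(T,O)$. Integrating out $q^\omega$ in Theorem \ref{main} turns the right-hand side of \eqref{mainf} into the expectation of $(1+\lambda T)^{-q/\lambda}e^{-\theta O}$. The claim follows from uniqueness of Laplace transforms.
\end{proof}

\end{document}
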